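\documentclass[11pt,twoside]{article}
\usepackage{a4wide,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\qed}{\quad\textbf{q.e.d.}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\title{Conjugations on simply-connected 6-manifolds:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify, by explicit invariants, the conjugations on all simply-connected spin 6-manifolds with torsion-free homology. The special case of $S^6$ is Olbermann's classification of involutions with 3-dimensional fixed point set. Without the spin assumption, we determine the possible fixed point sets on each such 6-manifold, and we show that a possible fixed point set belongs to infinitely many conjugations exactly in the spin case.
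\end{abstract}

\section{Introduction}

All manifolds and involutions are smooth. Throughout, $X$ is a closed oriented simply-connected 6-manifold with torsion-free homology, and $M$ is a closed connected 3-manifold.

By Smith theory, a 3-dimensional fixed point set of an involution on $S^6$ has the $\Z_2$-homology of $S^3$. Olbermann showed that there is no other restriction, and he classified the involutions.

\begin{thm}[\cite{Ol3}]\label{old}
Let $M$ be an oriented $\Z_2$-homology 3-sphere. Up to orientation-preserving equivariant diffeomorphism relative to $M$, the involutions on $S^6$ with fixed point set $M$ form a torsor over $\Z\oplus\Z_4$.
\end{thm}

These involutions are the \emph{conjugations} on $S^6$ in the sense of Hausmann, Holm and Puppe \cite{HHP}. A conjugation on $X$ with fixed point set $M$ comes with a ring isomorphism $\kappa:H^{2*}(X;\Z_2)\to H^*(M;\Z_2)$, as in the model case $\RP^3\subset\CP^3$. One has $\kappa(w_2(X))=w_1(M)$, so $X$ is spin if and only if $M$ is orientable \cite{FP,HH}.

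On other 6-manifolds, earlier work concerns existence. Every homotopy $\CP^3$ has a conjugation fixing $\RP^3$ \cite{DMS}, and every orientable $M$ is the fixed point set of a conjugation on some spin 6-manifold \cite{Ol1}. For a given spin manifold $X$ with $H_3(X)=0$, Olbermann \cite{Ol2} proved that the existence of a ring isomorphism $\kappa$ is sufficient if $M$ is orientable and $H_1(M)$ has no 2-torsion. This forces all squares of classes in $H^2(X;\Z_2)$ to vanish, and he asks whether that restriction is needed. In \cite{Ol3} he also suggests that modified surgery should lead to classification results beyond $S^6$. We solve the classification problem for all spin $X$, and the existence problem for all $X$.

\bigskip

Let $M$ be oriented. We write $Spin(M)$ for its set of spin structures and $R(M,s)\in\Z_{16}$ for the Rochlin invariant, the signature of a spin nullbordism. We put $\Delta_xf(a)=f(a+x)-f(a)$.

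\begin{defi}
A \emph{system over $M$} consists of a finitely generated free abelian group $H$, an integral symmetric trilinear form $\mu$ and linear form $p$ on $H$, an $H$-torsor $A$, and maps
$$s:A\to Spin(M),\qquad \sigma:A\to\Z,\qquad \zeta:A\to\Z_{16},$$
such that for all $x,y,z\in H$ and $a\in A$:
\begin{itemize}
\item[(S1)] $4\mu(x,x,x)\equiv p(x)\pmod{24}$;
\item[(S2)] $s(a+x)=s(a)+\kappa(x)$ for an isomorphism $\kappa:H/2H\to H^1(M;\Z_2)$;
\item[(S3)] $\Delta_x\Delta_y\Delta_z\sigma=8\mu(x,y,z)$, and $\sigma(a)\equiv R(M,s(a))\pmod{16}$;
\item[(S4)] $\Delta_x\zeta=-p(x)/2$, and $\zeta(a)\equiv\sigma(a)\pmod 4$.
\end{itemize}
An isomorphism of systems is an isomorphism of the pairs $(H,A)$ preserving $\mu,p,s,\sigma,\zeta$.
\end{defi}

In section \ref{inv} we attach a system to each conjugation with fixed point set $M$. Here $H=H^2(X)$, and $\mu,p$ are the cup product and the Pontryagin class. The set $A$ consists of the classes in $H^2(X\setminus M)$ which are $1$ on a meridian. The function $\sigma$ generalizes the Haefliger invariant, and $\zeta$ comes from $\Omega_6^{Pin^-}\cong\Z_{16}$. Our main result is:

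\begin{thm}\label{main}
Let $M$ be oriented. Consider all conjugations $(X,\tau)$ with fixed point set $M$, up to orientation-preserving equivariant diffeomorphism relative to $M$. Their classes correspond bijectively to the isomorphism classes of systems over $M$. Every isomorphism of systems is induced by such a diffeomorphism.
\end{thm}

If $H$ has rank $m$ and $(H,\mu,p,A,s)$ is fixed, the possible pairs $(\sigma,\zeta)$, when there are any, form a torsor over
$$\Z^{(m+1)(m+2)/2}\oplus\Z_4 .$$
The case $m=0$ gives theorem \ref{old}, now with complete invariants and their exact range.

\begin{cor}
For an oriented $\Z_2$-homology sphere $M$, the involutions on $S^6$ with fixed point set $M$ are classified by the pairs $(\sigma,\zeta)\in\Z\times\Z_{16}$ with $\sigma\equiv R(M)\pmod{16}$ and $\zeta\equiv\sigma\pmod4$.
\end{cor}

The next results have no spin or orientability hypothesis. The first answers the question from \cite{Ol2}.

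\begin{thm}\label{exist}
Let $H_3(X)=0$. A ring isomorphism $\kappa:H^{2*}(X;\Z_2)\to H^*(M;\Z_2)$ is induced by a conjugation on $X$ with fixed point set $M$ if and only if $\kappa(w_2(X))=w_1(M)$.
\end{thm}

\begin{cor}\label{all}
Every $X$ with $H_3(X)=0$ admits a conjugation. Every $M$ is the fixed point set of a conjugation on some $X$.
\end{cor}

\begin{thm}\label{count}
Suppose that $X$ has a conjugation with fixed point set $M$. Up to equivariant diffeomorphism, there are infinitely many such conjugations if $X$ is spin, and finitely many otherwise.
\end{thm}

\begin{remark}
In the non-spin case we do not give complete invariants.

The framework is Olbermann's: remove the fixed point set and apply modified surgery to the quotient. The normal 2-type in section \ref{type} is his, as are the case $m=0$ of the bordism group and its torsion generator. Up to sign, $\sigma(a)$ is Moriyama's embedding invariant of $(X,M,2a)$ \cite{Mo1}, which extends those of Haefliger and Takase \cite{Tak}. In \cite{Mo2} Moriyama relates it to the Rochlin invariant for a particular involution built from $M\times M$. Surgery with a half-dimensional fixed point set was also studied by Dovermann \cite{Dov}. We avoid the torsion hypothesis of \cite{Ol2} by using the intersection form of the closed manifold instead of that of the complement.
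\end{remark}

\section{Preliminaries}

We write $\Lambda=\Z[T]/(T^2-1)$. Every finitely generated $\Z$-free $\Lambda$-module is a sum of copies of $\Lambda$ and $\Z_\pm$, where $T$ acts on $\Z_\pm$ by $\pm1$ \cite{CR}.

\subsection{Results from surgery theory}

Let $B\to BO$ be a fibration, with $B$ connected and of finite type. A $B$-structure is a lift of the stable normal bundle. We use two results of Kreck \cite[Corollary 1, Theorem 2]{Kre} on compact 6-manifolds.
\begin{itemize}
\item[(K1)] A $B$-structure can be made 3-connected by surgeries in the interior which preserve the $B$-bordism class relative to the boundary.
\item[(K2)] Let $W,W'$ have the same boundary and 3-connected $B$-structures which agree there. If $[W\cup-W']=0$ in $\Omega_6^B$, then $W\#r(S^3\times S^3)\cong W'\#r'(S^3\times S^3)$ for some $r,r'$, relative to the boundary and compatibly with the maps to $B$.
\end{itemize}
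We also use the classification of the manifolds $X$ with $H_3(X)=0$ \cite{Wa1,Jup,Zhu}. Every isomorphism between their invariants $(H^2,\mu,p,w_2)$ is induced by an orientation-preserving diffeomorphism. For $w_2=0$, the invariants which occur are exactly those satisfying (S1).

\subsection{Real and Quaternionic line bundles}

A hermitian line bundle over a space with involution $\tau$ is \emph{Real}, respectively \emph{Quaternionic}, if it is equipped with an antiunitary lift $j$ of $\tau$ with $j^2=1$, respectively $j^2=-1$. The following is standard.

\begin{lem}\label{line}
Let $Y$ be a simply-connected manifold with involution, and let $z\in H^2(Y)$ satisfy $\tau^*z=-z$. Up to isomorphism there is exactly one Real or Quaternionic line bundle $E_z$ with Chern class $z$. Its automorphism group has two contractible components, those of $\pm1$.
\end{lem}
Proof: Choose an antiunitary lift $j$ and write $j^2=e^{i\vartheta}$. Then $\vartheta+\vartheta\tau\in2\pi\Z$. The other lifts are $e^{i\varphi}j$, with square $e^{i(\varphi-\varphi\tau)}j^2$. For $\varphi=-\vartheta/2$ this is $\pm1$. If both $j$ and $e^{i\varphi}j$ have constant square, then $\varphi=\varphi\tau$, and $e^{i\varphi/2}$ is an isomorphism between them. The automorphisms are the $e^{i\varphi}$ with $\varphi+\varphi\tau\in2\pi\Z$. \qed

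\bigskip

If there are fixed points, $E_z$ is Real, and over the fixed point set it is the complexification of a real line bundle $\ell_z$. On $S^2$ with the antipodal map, the Hopf bundle is Quaternionic.

Let $\nu$ be an oriented bundle of rank 3, with the antipodal map on $S(\nu)$. A Quaternionic line bundle $E$ on $S(\nu)$ of degree 1 on the fibers defines a spin structure on $\nu$. Indeed, an oriented frame identifies a fiber with $S^2$, and by lemma \ref{line} there are two homotopy classes of isomorphisms from the Hopf bundle to the restriction of $E$. This gives a double cover of the frame bundle, modelled on $SU(2)\to SO(3)$. In a framing of $\nu$ compatible with this spin structure, $E$ is the pullback of the Hopf bundle. Tensoring $E$ with a real line bundle $\ell$ from the base changes the spin structure by $w_1(\ell)$.

\subsection{Recognizing conjugations}

Let $H^*_C$ be Borel cohomology with $\Z_2$-coefficients, with $H^*_C(pt)=\Z_2[u]$. An involution on $X$ is a \emph{conjugation} if $H^{odd}(X;\Z_2)=0$ and there are an additive isomorphism $\kappa:H^{2*}(X;\Z_2)\to H^*(X^\tau;\Z_2)$ and an additive section $z\mapsto\bar z$ of $H^*_C(X)\to H^*(X;\Z_2)$ such that
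$$\bar z|_{X^\tau}=\kappa(z)u^k+\text{lower powers of }u\qquad\text{for }\deg z=2k.$$
Then $\kappa$ is unique and multiplicative \cite{HHP}.

\begin{defi}
An involution on $X$ is \emph{admissible} if its fixed point set is a connected 3-manifold $M$, it acts by $-1$ on $H=H^2(X)$, and $\kappa(x)=w_1(\ell_x)$ defines an isomorphism $H/2H\to H^1(M;\Z_2)$.
\end{defi}
Such an involution reverses the orientation. We allow $H_3(X)\neq0$.

\begin{lem}\label{adm}
\begin{itemize}
\item[(a)] A conjugation on $X$ is admissible, with the same $\kappa$, and $\kappa(w_2(X))=w_1(M)$.
\item[(b)] For an admissible involution, $H_3(X)$ is $\Lambda$-free. If it is zero, the involution is a conjugation.
\end{itemize}
\end{lem}
Proof: If $\tau^*x=-x$, the equivariant Stiefel--Whitney class $w_2^C(E_x)$ lifts $x$ mod 2 and restricts to $w_1(\ell_x)u+w_1(\ell_x)^2$ on the fixed point set.

(a) The cohomology of $X^\tau$ shows that it is connected and 3-dimensional. Since $\tau$ acts trivially on $H/2H$, the module $H$ is a sum of copies of $\Z_\pm$. An invariant class $x$ lifts to integral Borel cohomology. The reduction of the lift is $\bar x$ or $\bar x+u^2$, so $Sq^1\bar x=0$. On $M$, the coefficient of $u^2$ in $Sq^1\bar x$ is $\kappa(x)$. Thus $x$ is even, and there is no summand $\Z_+$.

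Now $\bar x=w_2^C(E_x)$ for all $x$, since both lift $x$ and vanish at a fixed point. In the same way, if $c\in H$ lifts $w_2(X)$, then
\begin{equation}\label{sw}
w_1^C(X)=u,\qquad w_2^C(X)=u^2+\bar c .
\end{equation}
Over $M$, split $TX$ into its two eigenbundles. The Whitney formula shows that the coefficient of $u$ in $w_2^C(X)|_M$ is $w_1(M)$. Hence $\kappa(c)=w_1(M)$.

(b) Put $\bar x=w_2^C(E_x)$, and let $x_1,\dots,x_m$ be a basis of $H$. The spectral sequence for $H^*_C(X)$ has rows $0,2,3,4,6$. All classes of even degree lift to $H^*_C(X)$, as follows. In degree 2 use $\bar x$, and in degree 6 the class $\omega$ dual to a fixed point. For degree 4, take a loop $\gamma$ in $M$. A nullhomotopy in $X$ and its image under $\tau$ form an equivariant map $g:S^2\to X$, with $\langle x,g_*[S^2]\rangle\equiv\langle\kappa(x),\gamma\rangle$ mod 2. So these spheres span $H_2(X;\Z_2)$, and their equivariant Gysin classes give the lifts.

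The classes $1,\bar x_1,\dots,\bar x_m$ are independent over $\Z_2[u]$, because their restrictions to $M$ are. Therefore no differential hits row 0 or row 2, and the spectral sequence degenerates. In large degrees $H^n_C(X)\cong H^n_C(M)$ has dimension $2m+2$, which is the contribution of the even rows. Thus $H^n(\Z_2;H^3(X;\Z_2))=0$ for large $n$. This excludes summands $\Z_\pm$ in $H^3(X)$, and hence in $H_3(X)$.

Suppose $H_3(X)=0$. Then $H^*_C(X)$ is $\Z_2[u]$-free, so it embeds in $H^*_C(M)$. The class $\omega$ restricts to $u^3$ times the top class of $M$. Subtracting multiples of $u^4$ and the $u^2\bar x_i$, choose additive lifts $\bar z$ of the classes $z$ of degree 4 whose restrictions have no terms in $u^4$ or $u^3$. Let $\kappa(z)$ be the coefficient of $u^2$. Then $\bar z\bar x$ restricts to $\kappa(z)\kappa(x)u^3$, so it equals $\langle\kappa(z)\kappa(x),[M]\rangle\,\omega$. Hence $\langle zx,[X]\rangle=\langle\kappa(z)\kappa(x),[M]\rangle$. By Poincar\'e duality $\kappa$ is bijective in degree 4 too. \qed

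\bigskip

For an admissible involution, let $\nu$ be the normal bundle of $M$. We always write
$$X=D(\nu)\cup V,\qquad W=V/\tau,\qquad \partial W=\PP(\nu).$$
The manifold $V$ is simply-connected, and there is an exact sequence
\begin{equation}\label{les}
H_3(V)\to H_3(X)\to H^3(M;\Z)\to H_2(V)\to H_2(X)\to0 .
\end{equation}
The middle group is $\Z$ for orientable $M$ and $\Z_2$ otherwise. The map into it is intersection with $M$, and its generator maps to the meridian sphere. We need Arnold's congruence \cite{Arn}
\begin{equation}\label{arnold}
e\cdot Te\equiv e\cdot[M]\pmod2\qquad\text{for }e\in H_3(X).
\end{equation}
To see it, represent $e$ by a generic map $f:S^3\to X$. The solutions of $f(v)=\tau f(w)$ with $v\ne w$ come in pairs, and the others are the points of $f^{-1}(M)$.

\begin{remark}\label{numbers}
The involution acts trivially on $H^1(S(\nu);\Q)$. So on a union of pieces along $S(\nu)$, an anti-invariant rational class of degree 2 is determined by its restrictions to the pieces. A class $x\in H$ is torsion on $M$, and hence comes from a unique anti-invariant class in $H^2(V,\partial V;\Q)$. Thus $\mu$ and $p$ can be computed on $(V,\partial V)$, whatever is glued to $V$.
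\end{remark}

\section{Surgery in the middle dimension}

\subsection{Lagrangians}

Let $K$ be a free $\Lambda$-module of finite rank with a unimodular skew-symmetric $\Z$-bilinear form such that $Tx\cdot Ty=-x\cdot y$. A \emph{Lagrangian} is a $\Lambda$-free direct summand $L$ of half the rank with $L\cdot L=0$.

\begin{lem}\label{lag}
\begin{itemize}
\item[(a)] If the $\Lambda$-rank of $K$ is even, then $K$ has a Lagrangian.
\item[(b)] Suppose $x\cdot Tx$ is even for all $x$. Then the rank is even, and any two Lagrangians are joined by a sequence $L_0,\dots,L_k$ of Lagrangians, $k\geq1$, with $K=L_i\oplus L_{i+1}$ for all $i<k$.
\end{itemize}
\end{lem}
Proof: Put $K^\pm=(1\pm T)K$ and $\bar K=K/(2,1-T)K$. The maps $(1\pm T)x\mapsto\bar x$ identify $K^\pm/2K^\pm$ with $\bar K$, and $K$ is the fiber product $K^+\times_{\bar K}K^-$. Both $K^+$ and $K^-$ are isotropic, and $1-T$ identifies $K/K^+$ with $K^-$. Hence
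$$\big((1+T)x,(1-T)y\big)\mapsto(1+T)x\cdot y$$
is a perfect pairing $K^+\times K^-\to\Z$. It reduces to a nonsingular symmetric form $b$ on $\bar K$ with $b(\bar x,\bar x)=x\cdot Tx$ mod 2.

Let $U\subset K^+$ be a direct summand whose reduction satisfies $\bar U=\bar U^\perp$, and let $U'\subset K^-$ be its annihilator. Then $U'$ also reduces to $\bar U$. Since $GL_n(\Z)\to GL_n(\Z_2)$ is onto, a basis of $\bar K$ adapted to $\bar U$ lifts to bases of $K^+$ and $K^-$ adapted to $U$ and $U'$. Together these form a $\Lambda$-basis of $K$, which shows that $L(U)=U\times_{\bar U}U'$ is a Lagrangian. Every Lagrangian $L$ arises in this way, from $U=(1+T)L$. Complementary summands $U$ have complementary annihilators, so they give complementary Lagrangians.

A nonsingular symmetric form of even rank over $\Z_2$ has a subspace equal to its orthogonal complement. Lifting it proves (a).

In case (b) the form $b$ is symplectic, of rank $2r$ say. Let $\Gamma\subset GL(K^+)$ be the preimage of $Sp(b)$. Each $U$ as above is spanned by the first half of a basis $e_1,\dots,e_r,f_1,\dots,f_r$ which lifts a symplectic basis. So $\Gamma$ acts transitively on the vertices of the graph in which these summands are joined when they are complementary. Fix one such basis. The stabilizer of the component containing $\langle e_i\rangle$ and $\langle f_i\rangle$ contains the stabilizers of these two vertices.

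We claim that these two subgroups generate $\Gamma$. Their images contain the upper and lower block unitriangular symplectic matrices, which generate $Sp_{2r}(\Z_2)$. By the Euclidean algorithm, the kernel of $GL_{2r}(\Z)\to GL_{2r}(\Z_2)$ is generated by sign changes of one basis vector and by additions of twice one basis vector to another. Each of these fixes all $e_i$ or all $f_i$. This proves the claim, so the graph is connected. \qed

\subsection{Construction and uniqueness in a bordism class}

\begin{pro}\label{kill}
Let $(X,\tau)$ be admissible, and let $L\subset H_3(X)$ be a Lagrangian in the image of $H_3(V)$. Then a basis of $L$ is represented by disjoint framed 3-spheres in $W$. Surgery on them gives a conjugation on a simply-connected manifold with torsion-free homology and with the same $M,H,\kappa,\mu,p,w_2$.
\end{pro}
Proof: As $V$ is simply-connected, $\pi_3(V)\to H_3(V)$ is onto. So a basis $e_i$ of $L$ is represented by immersed spheres in $W$, and their $\Lambda$-valued intersection numbers vanish. Since $T$ reverses the orientation, the self-intersection of $e_i$ lies in $\Z_2\oplus\Z T$. Twice its $T$-coefficient is $\pm e_i\cdot Te_i=0$, and the other coefficient can be removed by adding a local double point. The Whitney trick \cite[\S5]{Wa2} makes the spheres embedded and disjoint. Their normal bundles are trivial because $\pi_2(SO(3))=0$.

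In $X$ we are doing surgery on a $\Z$-basis of an isotropic summand of half the rank. This kills $H_3$ and preserves $\pi_1$ and $H_2$. The Real line bundles extend over the trace, so $\kappa,\mu,p,w_2$ are preserved. Now apply lemma \ref{adm}(b). \qed

\begin{pro}\label{cancel}
Let $(X,\tau)$ and $(X',\tau')$ be conjugations whose fixed point sets and normal bundles are identified. Suppose $W,W'$ satisfy the hypotheses of (K2). Then there is an equivariant diffeomorphism $X\to X'$ which is the identity on $D(\nu)$. Up to sign, it induces the identification of $H^2(V)$ with $H^2(V')$ given by the maps to $B$.
\end{pro}
Proof: Let $W''$ be the common stabilization given by (K2), and $X''=D(\nu)\cup V''$. This is admissible, and $H_3(V'')\to K=H_3(X'')$ is onto. By (\ref{arnold}), lemma \ref{lag}(b) applies to $K$.

We recover $W$ and $W'$ from $W''$ by surgery on the spheres $S^3\times pt$ of the two connected sum decompositions. These span two Lagrangians, which we join by a sequence $L_0,\dots,L_k$. Represent the intermediate ones by framed spheres as in proposition \ref{kill}. Let $Y_i$ be the trace of the surgery on $L_i$, and $W_i$ its result.

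The bordism $Y_i\cup_{W''}Y_{i+1}$ is built on $W_i$ from 3-handles and 4-handles. Its boundary matrix is the $\Lambda$-valued intersection pairing between $L_i$ and $L_{i+1}$, which is invertible. So it is an h-cobordism relative to the boundary. It is a product, as $Wh(\Z_2)=0$. Composing, we get $W\cong W'$ relative to the boundary. Lift this to $V$ and extend by the identity.

Each $Y_i$ is obtained from $W''\times[0,1]$ by attaching 4-handles. Hence all these diffeomorphisms respect the identifications with $H^2(V'')$. The sign allows for the deck transformation of the universal cover of $B$. \qed

\section{Bordism of free involutions}

\subsection{The $Pin^-$ class of a projective bundle}\label{pin}

A $Pin^-$ structure on $W$ is a spin structure on $TW\oplus\det TW$. It exists if and only if $w_2+w_1^2=0$, and changing it by $w_1$ negates the bordism class \cite{KT}. Taking the hypersurface dual to a line bundle gives an isomorphism $\Omega_7^{Spin}(\RP^\infty)\to\Omega_6^{Pin^-}$. This group is cyclic of order 16, generated by $\RP^7\mapsto\RP^6$ \cite{ABP}.

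Let $F$ be a connected oriented 4-manifold and $\xi$ an oriented bundle of rank 3 with $w_2(\xi)=w_2(F)$. Then $w_2+w_1^2=0$ on $\PP(\xi)$, and
$$H^1(\PP(\xi);\Z_2)\cong H^1(S(\xi);\Z_2)\oplus H^1(\RP^2;\Z_2).$$
Fix one of the two $Pin^-$ structures on $\RP^2$. Call a $Pin^-$ structure on $\PP(\xi)$ \emph{normalized} if it induces this one on the fibers, framed by oriented frames of $F$. Then normalized structures correspond bijectively to spin structures on $S(\xi)$.

\begin{lem}\label{proj}
There is an isomorphism $\beta:\Omega_6^{Pin^-}\to\Z_{16}$ such that for all closed $F$ and all normalized structures
$$\beta(\PP(\xi))=\tfrac12\big(\sign F+p_1(\xi)[F]\big).$$
\end{lem}
Proof: The 7-manifold $\PP(\xi\oplus\R)$ is spin, and $\PP(\xi)$ is dual to its tautological line bundle. The inclusion is an isomorphism on $H^1(\,\cdot\,;\Z_2)$, so the given $Pin^-$ structure comes from a spin structure. Write $[\PP(\xi\oplus\R)]=k[\RP^7]$ with $k\ge0$.

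Glue $D(\xi\oplus\R)$ and $k$ disks to the double cover of a bordism. We get a closed spin 8-manifold with an involution which lifts to an involution of the spin structure. The equivariant index of its Dirac operator is an integer. In the Atiyah--Singer fixed point formula \cite[III.14]{LM}, the $k$ isolated fixed points each contribute $\pm1/16$, all with the same sign. If $\pm iy$ are the nonzero Chern roots of $\xi\otimes\C$, so that $y^2=p_1(\xi)$, then $F$ contributes
$$\pm\frac{\hat A(F)}{4\cosh(y/2)}[F]=\mp\frac{\sign F+p_1(\xi)[F]}{32}.$$
The sign is determined by the action on spinors at one point of $F$, hence by the spin structure near a fiber $\RP^3$. By the normalization it is the same for all $(F,\xi)$. So $k\equiv\pm\frac12(\sign F+p_1(\xi)[F])$ mod 16, with a universal sign. \qed

\subsection{The normal 2-type}\label{type}

Let $\tilde Q=(\CP^\infty)^m\times\CP^\infty$. We use the free involution given by complex conjugation on the first $m$ factors and by the quaternion $j$ on the last. Let $Q$ be the quotient, $\lambda$ the associated real line bundle, and $t=w_1(\lambda)$. Let $B=Q\times BSpin\to BO$ classify the sum of $\lambda$ and the universal bundle.

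A $B$-structure on $W$ amounts to a $Pin^-$ structure, an oriented double cover with orientation-reversing deck transformation, and $m$ Real line bundles and one Quaternionic line bundle on this cover. Call their Chern classes $x_1,\dots,x_m$ and $a$. We write
$$\hat H=H^2(\tilde Q)=H\oplus\Z a,\qquad H=\langle x_1,\dots,x_m\rangle,\qquad A=a+H,$$
and $d:\hat H\to\Z$ for the coefficient of $a$. The basis $a,a+x_1,\dots,a+x_m$ identifies $Q$ with the space $Q_{m+1}$ of \cite{Ol1,Ol2}. It is proved in \cite{Ol1} that $\Omega_5^B=0$.

If $\delta\in\Omega_6^B$ has a representative with double cover $N$, we put
$$I_\delta(z)=\tfrac1{24}\big(4z^3-p_1(N)z\big)[N]\qquad(z\in\hat H).$$
This is an integer, since $N$ is spin. The third difference of $I_\delta$ is the cup product form of $N$.

\subsection{Computation of the bordism group}

\begin{thm}\label{bord}
\begin{itemize}
\item[(a)] The kernel of $\delta\mapsto I_\delta$ is mapped isomorphically to $4\Z_{16}$ by $\beta$.
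\item[(b)] For all $\delta$ we have $\beta(\delta)\equiv\frac12p_1(N)a[N]\pmod4$.
\item[(c)] The functions $I_\delta$ are exactly the polynomial functions $I:\hat H\to\Z$ of degree at most $3$ with $I(-z)=-I(z)$ and $I(A)\subset2\Z$.
\end{itemize}
\end{thm}
Proof: \emph{The homology of $Q$.} The space $Q$ is an $S^2$-bundle over the Borel construction of $(\CP^\infty)^m\times\HP^\infty$, with mod 2 Euler class $t^3$. Hence
$$H^*(Q;\Z_2)=\Z_2[t,x_1,\dots,x_m,q]/(t^3),\qquad Sq^1x_i=tx_i,\quad Sq^1q=Sq^2q=0.$$
Here $q$ comes from $H^4(\HP^\infty)$ and pulls back to $a^2$, and $x_i$ is the reduction of an Euler class in $H^2(Q;\Z_-)$.

A monomial $f$ of degree $2k$ in the $x_i$ and $q$ has $Sq^1f=ktf$. So the cohomology of $Sq^1$ lies in degrees $0$ mod 4, and that of $Sq^1+t$ in degrees $2$ mod 4. Moreover $Sq^1+t$ vanishes in degrees $1,2,5,6$. These operators are the Bocksteins for $\Z$ and $\Z_-$, and there is no odd torsion. It follows that $H_1(Q;\Z_-)=0$. It also follows, for $n=2,6$, that $H_n(Q;\Z_-)$ is free and that $H_n(Q;\Z)$ embeds in $H_n(Q;\Z_2)$.

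For these $n$, consider the exact sequence $H_n(Q;\Z_-)\to H_n(\tilde Q)\to H_n(Q;\Z)$. It shows that the transfer identifies $H_n(Q;\Z_-)$ with the classes in $H_n(\tilde Q)$ on which all monomials in the $x_i$ and $a^2$ are even. In particular $H_6(Q;\Z_-)$ is the group of integral symmetric trilinear forms $\mu$ on $\hat H$ with
\begin{equation}\label{even}
\mu(x_i,x_j,x_k)\equiv\mu(x_i,a,a)\equiv0\pmod2 .
\end{equation}
On such a class,
\begin{equation}\label{eval}
x_ix_jx_k\text{ has the value }\tfrac12\mu(x_i,x_j,x_k),\qquad t^2x_ix_j\text{ has the value }\mu(a,x_i,x_j)\text{ mod }2 .
\end{equation}
The second formula holds because, by the Gysin sequence, the mod 2 transfer of $a$ is $t^2$.

\medskip
\emph{The spectral sequence.} The Atiyah--Hirzebruch spectral sequence for $\Omega_*^B$ has coefficients $\Z_-,\Z_2,\Z_2,0,\Z_-,0,0$ in rows $0,\dots,6$. By the Thom isomorphism and \cite{Tei}, the differential $d^2$ on row 1 is dual to $D=Sq^2+tSq^1$. On row 0 it is reduction mod 2 followed by this dual. We compute
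\begin{gather*}
D(tx_i)=tx_i^2,\qquad D(t^2x_i)=t^2x_i^2,\qquad Dq=D(tq)=0,\\
D(x_ix_j)=x_i^2x_j+x_ix_j^2+t^2x_ix_j,\qquad D(tx_ix_j)=t(x_i^2x_j+x_ix_j^2).
\end{gather*}
Thus $E^3_{3,2}=0$, and $E^3_{4,2}$ is dual to the span of $q$ and the $x_i^2+t^2x_i$. Reduction $H_7(Q;\Z_-)\to H_7(Q;\Z_2)$ is onto, since $H_6(Q;\Z_-)$ is free. So $E^3_{5,1}$ is dual to the span of $tq$. For the filtration $\Phi_*$ of $\Omega_6^B$ we get
\begin{equation}\label{bound}
[\Phi_5:\Phi_2]\le2^{m+2}.
\end{equation}
Note that $\Phi_5$ consists of the $\delta$ for which $I_\delta$ is linear.

\medskip
\emph{Proof of (a).} A basis of $H_2(Q;\Z_-)$ is given by $\RP^2=\CP^1/j$ from the last factor and by the images of the projective lines in the other factors. These surfaces have $B$-structures, so their products with a $K3$ surface generate $\Phi_2$. If the surface has double cover $\tilde\Sigma$, the product has $I(z)=2z[\tilde\Sigma]$. Thus $I$ is injective on $\Phi_2$, and $I(\Phi_2)$ has index $2^m$ in $2\Hom(\hat H,\Z)$.

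For $h\in\Hom(\hat H,\Z)$, take Wall's spin manifold with invariants $(\hat H,0,-24h)$ and map it to $\tilde Q\to Q$. It has $I=2h$. Therefore $I(\Phi_5)\supseteq2\Hom(\hat H,\Z)$.

The submanifold $\CP^3/j\subset Q$ is $\PP(\xi)$ for a bundle $\xi$ over $S^4$ with $p_1(\xi)=\pm4$. By lemma \ref{proj}, its two $Pin^-$ structures have $\beta=2$ and $\beta=-2$. Keeping the complex orientation of $\CP^3$ in both cases, we get two $B$-manifolds. Their difference $\theta$ has $I_\theta=0$ and $\beta(\theta)=4$. So $|\ker I|\ge4$. But
$$[\Phi_5:\Phi_2]=|\ker I|\cdot[I(\Phi_5):I(\Phi_2)].$$
Comparing with (\ref{bound}) gives $\ker I=\langle\theta\rangle\cong\Z_4$ and $I(\Phi_5)=2\Hom(\hat H,\Z)$.

\medskip
\emph{Proof of (b).} Forgetting the Real bundles, we may take $m=0$. Since $a^3[\CP^3]=1$, the group is then generated by $\CP^3/j$, by $\theta$, and by Wall's manifold with $h(a)=1$. As $\Omega_6^{Spin}=0$, the values of $\big(\beta,\ \frac12p_1(N)a[N],\ I(a)\big)$ on these generators are
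$$(\pm2,2,0),\qquad(4,0,0),\qquad(0,-24,2).$$
This proves (b), and also that $I_\delta(a)$ is even.

\medskip
\emph{Proof of (c).} Every element of $A$ is the Chern class of a Quaternionic line bundle. So the case $m=0$ gives $I_\delta(A)\subset2\Z$.

Conversely, let $I$ be as in (c), with third difference $\mu$. Then $\mu$ is even on $H$, and so is $\mu(x,a,a)=I(a+x)-I(a-x)-2I(x)$ for $x\in H$. Thus (\ref{even}) holds. Also
$$\Delta_{x_i}\Delta_{x_j}I(a)=\mu(a,x_i,x_j)+\tfrac12\mu(x_i,x_i,x_j)+\tfrac12\mu(x_i,x_j,x_j)$$
is even. By (\ref{eval}), this says that $\mu$ annihilates the classes $D(x_ix_j)$, which span $D(H^4)$. So $d^2\mu=0$. The remaining possible targets $E^3_{3,2}$ and $E^2_{1,4}$ vanish. Hence some $I_\delta$ has third difference $\mu$. The function $I-I_\delta$ is linear and even on $A$, so it lies in $2\Hom(\hat H,\Z)=I(\Phi_5)$. \qed

\section{Conjugations with orientable fixed point set}

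\subsection{The invariants}\label{inv}

Let $(X,\tau)$ be a conjugation with oriented fixed point set $M$. Then $X$ has a unique spin structure. Orient $\nu$ by $\nu\oplus TM=TX|_M$. By (\ref{les}), $H_2(V)$ is free and there is an exact sequence
$$0\to H\to H^2(V)\stackrel d\to\Z\to0,$$
where $d$ is evaluation on the meridian. The involution acts by $-1$ on both ends, hence on $H^2(V)$. Put $A=d^{-1}(1)$.

For $a\in A$ the bundle $E_a$ is Quaternionic, so it defines a spin structure on $\nu$. A framing compatible with it will be called an \emph{$a$-framing}. These exist, since $SU(2)$-bundles over $M$ are trivial. Let $s(a)$ be the spin structure on $M$ for which $\nu\oplus TM$ has the spin structure of $X$. Since $E_{a+x}=E_a\otimes E_x$, condition (S2) holds.

A \emph{cap} consists of a compact connected oriented $F^4$ with $\partial F=M$, an oriented extension $\xi$ of $\nu$ over $F$, and a spin structure on $S(\xi)$ extending the one which $S(\nu)$ inherits from $X$. For example, an $a$-framing and a spin nullbordism $F$ of $(M,s(a))$ give a \emph{product cap for $a$}, with $S(\xi)=F\times S^2$.

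A cap gives a closed manifold $N=V\cup S(\xi)$ with a free involution. By (\ref{sw}), $W$ has exactly two $Pin^-$ structures. Both induce the spin structure of $V$, and they differ on a fiber $\RP^2$. So exactly one of them matches the normalized structure on $\PP(\xi)$, and $N/\tau$ becomes a $Pin^-$ manifold.

The anti-invariant parts of $H^2(S(\xi);\Q)$ and $H^2(S(\nu);\Q)$ are both spanned by the vertical Euler class $e$. So each $z\in H^2(V)$ has a unique anti-invariant extension in $H^2(N;\Q)$, which equals $d(z)e/2$ on $S(\xi)$. We define
\begin{eqnarray*}
\sigma(a)&=&\tfrac13\big(4a^3-p_1(N)a\big)[N]+\sign F\ \in\ \Q,\\
\zeta(a)&=&\beta(N/\tau)-\tfrac12p_1(N)a[N]+\sign F\ \in\ \Q/16\Z .
\end{eqnarray*}

\begin{pro}\label{system}
The functions $\sigma$ and $\zeta$ do not depend on the cap, and $(H,\mu,p,A,s,\sigma,\zeta)$ is a system over $M$.
\end{pro}
Proof: For three pieces $V_1,V_2,V_3$ with boundary $S(\nu)$, the characteristic numbers of $V_1\cup-V_3$ are the sums of those of $V_1\cup-V_2$ and $V_2\cup-V_3$. By remark \ref{numbers} this includes numbers involving anti-invariant classes of degree 2. The $Pin^-$ classes of the quotients add in the same way.

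Two caps glue to a closed pair $(F,\xi)$. By Novikov additivity, it suffices to show that both formulas give zero for $N=S(\xi)$ and $a=e/2$. Here
$$4a^3[N]=p_1(\xi)[F],\qquad p_1(N)a[N]=3\sign F+p_1(\xi)[F].$$
So the first formula gives zero, and the second does by lemma \ref{proj}.

By remark \ref{numbers}, the numbers $xyz$ and $p_1x$ for $x,y,z\in H$ are the same on $N$ as on $X$. Using one cap for all of $A$, we obtain the difference equations in (S3) and (S4).

Now fix $a$ and use a product cap for $a$. Then $E_a$ extends over $N$, so $N/\tau$ represents a class $\delta\in\Omega_6^B$ for $m=0$. We have $\sigma(a)=8I_\delta(a)+\sign F$. By theorem \ref{bord}(c) this is an integer congruent to $\sign F$ mod 16. By theorem \ref{bord}(b), $\zeta(a)$ lies in $\Z_{16}$ and is congruent to $\sign F$ mod 4. Finally, (S1) is Wall's relation. \qed

\subsection{Classification -- proof of theorem \ref{main}}\label{class}

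Fix $(H,A,s)$ satisfying (S2), a basis $x_i$ of $H$, and $a\in A$. These determine a $B$-structure on $M\times\RP^2$. The Real line bundles on $M\times S^2$ are the complexifications of the real line bundles with classes $\kappa(x_i)$. The Quaternionic one is the Hopf bundle. The $Pin^-$ structure is the boundary of the normalized one on a product cap for $a$.

Consider a conjugation with these data $(H,A,s)$, and choose an $a$-framing. The bundles $E_{x_i},E_a$ and the $Pin^-$ structure of section \ref{inv} extend this $B$-structure over $W$. The map $W\to B$ is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3(B)=0$. So it is 3-connected.

For two such framed conjugations put $\delta=[W\cup-W']\in\Omega_6^B$. Using the same product cap for both, additivity gives
\begin{equation}\label{comp}
\begin{split}
8I_\delta&=\sigma-\sigma'\quad\text{on }A,\\
24I_\delta(x)&=4(\mu-\mu')(x,x,x)-(p-p')(x)\quad\text{for }x\in H,\\
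\beta(\delta)&=\zeta-\zeta'\quad\text{if }I_\delta=0 .
\end{split}
\end{equation}
Moreover, the number $a^3$ of $\delta$ is $a^3[N]-a^3[N']$.

\bigskip
\emph{Uniqueness.} Suppose the systems of two conjugations are identified by an isomorphism. Changing an $a$-framing by a map $M\to S^3\to SO(3)$, where the first arrow has degree $k$, gives another $a$-framing. The two product caps glue to a bundle with $p_1=\pm4k$, so the integer $a^3[N]$ changes by $\pm k$. We may therefore choose the framings with $a^3[N]=a^3[N']$.

By (\ref{comp}), $I_\delta$ vanishes where $d=0$ or $d=1$, and hence also where $d=-1$. So it is a constant multiple of $d^3-d$. The constant is zero by the choice of framings. Now $\beta(\delta)=0$ by (\ref{comp}), and $\delta=0$ by theorem \ref{bord}(a).

Proposition \ref{cancel} gives an equivariant diffeomorphism which is the identity on $M\times D^3$. It induces the given isomorphism on $H^2(V)$ up to sign. The sign is $+$, because $d$ is preserved.

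\bigskip
\emph{Realization.} Let $W$ be any $B$-manifold with boundary $M\times\RP^2$, structured as above. It exists because $\Omega_5^B=0$. We claim that $W$ is $B$-bordant, relative to the boundary, to the manifold belonging to a conjugation with the given $(H,A,s)$.

By (K1) we may assume that $W\to B$ is 3-connected. Put $X=(M\times D^3)\cup V$, which is simply-connected. The meridian is a basis element of $H_2(V)\cong\Z^{m+1}$, on which $a$ is $1$ and the $x_i$ vanish. The sequence (\ref{les}) of the pair $(X,V)$ shows that $H_2(X)$ is free, that $H^2(X)=H$, and that $H_3(V)\to H_3(X)$ is onto. The Real bundles extend over $M\times D^3$, so the involution is admissible with the given $\kappa$.

By lemma \ref{adm}, (\ref{arnold}) and lemma \ref{lag}, $H_3(X)$ has a Lagrangian. Apply proposition \ref{kill}. The $B$-structure extends over the 4-handles, because $\pi_3(Q)=0$ and spin structures extend. The classes $x_i,a$ still form a basis of $H^2(V)$, and $s(a)$ is read off from the boundary. This proves the claim.

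Now let a system over $M$ be given. The claim provides a conjugation with the same $(H,A,s)$ and some invariants $\mu',p',\sigma',\zeta'$. Call its quotient manifold $W'$. By (S3),
$$\tfrac18(\sigma-\sigma')(a+x)=c_0+c_1(x)+c_2(x)+c_3(x)$$
is a polynomial with even values, where $c_i$ is homogeneous of degree $i$ and $c_3(x)=\frac16(\mu-\mu')(x,x,x)$. Put $h=(p-p')/24$ and
$$I(x+ka)=c_3(x)-h(x)+k\big(c_0+c_2(x)\big)+k^2\big(c_1(x)+h(x)\big).$$
This polynomial has degree at most 3 and satisfies $I(-z)=-I(z)$. It equals $(\sigma-\sigma')/8$ on $A$, and it is integral on $H$ by (S1). Being quadratic in $k$ and integral for $k=0,\pm1$, it is integral everywhere. By theorem \ref{bord}(c), $I=I_\delta$ for some $\delta$.

Apply the claim to the disjoint union of $W'$ and a representative of $\delta$. By (\ref{comp}), the resulting conjugation has the required $\mu$, $p$ and $\sigma$. By (S4), its $\zeta$ differs from the required one by a constant in $4\Z_{16}$. Adding a multiple of $\theta$ in the same way removes this difference. \qed

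\subsection{The spin case of theorems \ref{exist} and \ref{count}}

The condition in theorem \ref{exist} is necessary by lemma \ref{adm}. Suppose that it holds and that $X$ is spin, with invariants $(H,\mu,p)$. Orient $M$, choose a spin structure $s_0$, and put $A=H$ and $s(x)=s_0+\kappa(x)$.

Section \ref{class} gives a conjugation with a system $(H,\mu',p',A,s,\sigma',\zeta')$. Both $\mu$ and $\mu'$ reduce to the triple cup product of $M$, so $(\mu-\mu')/2$ is integral. It is therefore the third difference of an integer-valued polynomial $g$, namely a combination of products of binomial coefficients in the coordinates. Put
$$\sigma=\sigma'+16g,\qquad\zeta(x)=\zeta'(0)-p(x)/2 .$$
Then (S3) holds. By (S1) we have $p/2\equiv p'/2$ mod 4, so (S4) holds too. Theorem \ref{main} realizes this system, and the classification of 6-manifolds identifies the underlying manifold with $X$, compatibly with $H$. By Poincar\'e duality, $\kappa$ is determined by its values in degree 2. This proves theorem \ref{exist} for spin $X$.

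\bigskip

For theorem \ref{count}, start with the system of one conjugation on $X$. Adding $16g$ to $\sigma$, for any integer-valued polynomial $g$ of degree at most 2, gives the system of another conjugation on $X$.

For a prime $l\ge5$, call $\sigma$ \emph{$l$-flat} if for some $a\in A$ all terms of degree at most 2 in $x\mapsto\sigma(a+x)$ vanish mod $l$. This property is an isomorphism invariant. With the given cubic part there are $l^{(m+1)(m+2)/2}$ polynomials mod $l$. At least one and at most $l^m$ of them are flat, so both cases occur. By the Chinese remainder theorem we can prescribe flatness or non-flatness at any finite set of such primes. Hence there are infinitely many isomorphism classes of triples $(H,A,\sigma)$. The triple depends only on the conjugation and the orientations of $X$ and $M$, so there are infinitely many conjugations. \qed

\section{Conjugations with non-orientable fixed point set}

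Now let $X$ be non-spin, with $H_3(X)=0$. Choose a basis $x_1,\dots,x_m$ of $H$ with $x_1\equiv w_2(X)$ mod 2. Let $P$ be the Borel construction of complex conjugation on $(\CP^\infty)^m$. It classifies double covers with $m$ Real line bundles. The first of these descends to a real plane bundle $\eta$ on $P$ with $w_1=t$ and $w_2=x_1$. Let $B_P=P\times BSpin\to BO$ classify the sum of $\eta$ and the universal bundle. A map $W\to P$ comes from a $B_P$-structure if and only if
\begin{equation}\label{twist}
w_1(W)=t,\qquad w_2(W)=t^2+x_1 .
\end{equation}

\subsection{Existence -- proof of theorem \ref{exist} and corollary \ref{all}}

Suppose that $\kappa$ is given, with $\kappa(x_1)=w_1(M)$. We first find an involution with the characteristic numbers of $X$, then change its fixed point set to $M$, and then do surgery.

The manifold $X$ has an almost complex structure with $c_1=x_1$ \cite{Wa1}. With $x_2,\dots,x_m$ it defines a class in $\Omega_6^U((\CP^\infty)^{m-1})$. This group is generated by products of projective spaces and Milnor hypersurfaces, with line bundles defined over $\R$ \cite{Sto}. So we can write
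$$[X]=[Z]+2[Z'],$$
where $Z$ is a disjoint union of such varieties and $Z'$ is stably almost complex. Let $Z_\R$ be the real locus of $Z$, with its real line bundles $\ell_2,\dots,\ell_m$, and put $\ell_1=\det TZ_\R$.

The non-real intersection points of three generic real divisors come in pairs. Hence, mod 2,
$$w_1(\ell_i)w_1(\ell_j)w_1(\ell_k)[Z_\R]=x_ix_jx_k[Z]=x_ix_jx_k[X]=\kappa(x_i)\kappa(x_j)\kappa(x_k)[M].$$
On closed 3-manifolds $w_2=w_1^2$ and $w_3=0$. So these are all the Stiefel--Whitney numbers of $Z_\R$ and $M$ as manifolds over $(\RP^\infty)^{m-1}$. There is therefore a bordism $F$ from $Z_\R$ to $M$ over which $\ell_2,\dots,\ell_m$ extend, with $w_1(\ell_i)|_M=\kappa(x_i)$.

Using connected sums, also with $\CP^2$ and $S^1\times S^3$, make $F$ connected with $\chi(F)=0$. Then $F$ has a nowhere zero vector field pointing inwards along $Z_\R$ and outwards along $M$. Thus $TF=\R\oplus\xi$, where $\xi$ extends $TZ_\R$ and $TM$. Multiplication by $i$ identifies $TZ_\R$ with the normal bundle of $Z_\R$. Use this to glue $D(\xi)$ to a tubular neighbourhood of $Z_\R\times1$ in $Z\times1$, forming
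$$Y=(Z\times[0,1])\cup D(\xi).$$
Complex conjugation extends to $Y$ by $-1$ on the fibers of $\xi$. Equivariantly, $TY=\R\oplus E$, where $E$ is the Real vector bundle glued from $TZ$ and $\xi\otimes\C$. So $Y$ is oriented. The Real line bundles extend over $Y$, the first as $\det E$ and the others as $\ell_i\otimes\C$.

The upper boundary $Z_1$ of $Y$ has fixed point set $M$ and the same numbers $x_ix_jx_k$ and $p_1x_i$ as $Z$. By the splitting principle, $w_1^C(E)=u$ and $w_2^C(E)=u^2+w_2^C(\det E)$. So (\ref{twist}) holds on the quotient of the free part of $Z_1$. Add two copies of $Z'$ which are interchanged by the involution, the second with the opposite orientation and the conjugate line bundles. The result has the numbers of $X$ and still satisfies (\ref{twist}).

Apply (K1) to the quotient of the complement of a tubular neighbourhood of $M$, with $B=B_P$. We get a simply-connected manifold $X_1=D(\nu)\cup V$. The map $H_2(V)\to H_2(X_1)$ is onto, and its composite with $(x_1,\dots,x_m):H_2(X_1)\to\Z^m$ is bijective. So $H_2(X_1)\cong\Z^m$. Hence the involution is admissible with the prescribed $\kappa$, and $X_1$ has the same $\mu,p,w_2$ as $X$.

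By lemma \ref{adm}, $H_3(X_1)$ is $\Lambda$-free. If its rank is odd, take the connected sum at a fixed point with $S^3\times S^3$, on which the involution interchanges the factors. This adds a summand $\Lambda$ and changes none of $M,\kappa,\mu,p,w_2$. Now lemma \ref{lag}(a) gives a Lagrangian $L$. By (\ref{arnold}), its elements have even intersection with $M$. Since $H^3(M;\Z)=\Z_2$, the sequence (\ref{les}) shows that $L$ comes from $H_3(V)$. Proposition \ref{kill} produces a conjugation on a manifold with the invariants of $X$, hence on $X$. This completes the proof of theorem \ref{exist}. \qed

\bigskip

For corollary \ref{all} we use Postnikov's theorem \cite{Pos,Hil}. It concerns a finite graded commutative $\Z_2$-algebra with 3-dimensional Poincar\'e duality and an element $w$ of degree 1 such that $wxy=x^2y+xy^2$ for all $x,y$ of degree 1. Every such algebra is the cohomology ring of some $M$, with $w=w_1(M)$. By the Wu formula this applies to $H^{2*}(X;\Z_2)$ and $w=w_2(X)$, whether or not $X$ is spin. Theorem \ref{exist} then gives the first assertion.

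For orientable $M$ the second assertion was shown in section \ref{class}. For non-orientable $M$, extend $w_1(M)$ to a basis of $H^1(M;\Z_2)$. The real loci of the varieties above generate the unoriented bordism of $(\RP^\infty)^{m-1}$ \cite{Sto}. So $M$ is bordant to some $Z_\R$, and we run the same construction with $Z'=\emptyset$. \qed

\subsection{Finiteness -- end of the proof of theorem \ref{count}}

Consider the conjugations on the non-spin manifold $X$ with fixed point set $M$. By (\ref{les}), the map $W\to P$ given by the $E_{x_i}$ is an isomorphism on $\pi_1$, and on $\pi_2$ it is onto with kernel $\Z_2$. So it lifts to a 3-connected map $W\to G$, where $G\to P$ is a fibration with fiber $K(\Z_2,2)$. By (\ref{sw}), we get a 3-connected $B_G$-structure inducing the orientation of $X$, where $B_G=G\times BSpin\to B_P\to BO$.

There are only finitely many possibilities for each of the following:
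\begin{itemize}
\item the isomorphism $\kappa$;
\item the fibration $G$, since $H^3(P;\Z_2)$ is finite;
\item the bundle $\nu$, since $\pi_i(BO(3))$ is finite for $i\le3$;
\item the $B_G$-structure on $\PP(\nu)$, since the map to $P$ is determined by $\kappa$ and the remaining choices lie in mod 2 cohomology groups of $\PP(\nu)$.
\end{itemize}
So it suffices to consider conjugations which share these data. Fix one of them, with quotient manifold $W'$, and assign to each the class $[W\cup-W']\in\Omega_6^{B_G}$.

This group is finitely generated. Since $K(\Z_2,2)$ is rationally acyclic, it is detected rationally by the numbers $x_ix_jx_k$ and $p_1x_i$ of the double cover. By remark \ref{numbers}, these numbers for $V\cup-V'$ are those of $X$ minus those of $X$. So all our classes lie in the finite torsion subgroup. By proposition \ref{cancel}, two conjugations with the same class are equivariantly diffeomorphic. \qed

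\end{document}
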